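\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[small,compact]{titlesec}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}[theorem]
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Small Third Iterates of $x^2+c$ via Quadratic Reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}: Primary 11G05; Secondary 11R32, 37P15.}
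\footnotetext{\emph{Key words and phrases}: Arithmetic Dynamics, Elliptic Divisibility Sequences, Hilbert Symbols.}
\renewcommand{\thefootnote}{\arabic{footnote}}

\begin{abstract}
We give an elementary proof of a theorem of Hindes, according to which two elliptic curves parametrize the rational numbers $c$ for which the Galois groups of the iterates of $x^2+c$ first fail to be maximal at the third stage. In place of curves of higher genus and Chabauty's method, we apply quadratic reciprocity to a single elliptic divisibility sequence. We also recover, without linear forms in logarithms, the corollary that $3$ is the only such integer. Every computation can be checked by hand.
\end{abstract}

\section{Introduction: From Iterated Galois Groups to Squares}

Let $c$ be a rational number, let $f_c(x)=x^2+c$, and write $f_c^n$ for the $n$-th iterate. When $f_c^n$ is separable, the successive preimages of $0$ form a complete binary rooted tree $T_n$ of height $n$, and the Galois group $\Gal(f_c^n)$ over $\Q$ embeds in $\Aut(T_n)$. The question of when this embedding is onto goes back to Odoni \cite{Odoni}. Stoll turned it into a question about squares: for every $c\in\Q$,
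\begin{equation}\label{crit}
\Gal(f_c^n)\cong\Aut(T_n)\iff
\begin{array}{l}-c,\ f_c^2(0),\dots,f_c^n(0)\ \text{are nonzero}\\ \text{and independent in }\Q^*/(\Q^*)^2.\end{array}
\end{equation}
See \cite[\S1]{Stoll92}, and \cite[\S1]{Stoll26} for this formulation. Those two papers use \eqref{crit} to give large families of $c$ for which all of the groups are maximal. Hindes \cite{Hindes} asked instead for the exact set of $c$ where maximality is lost at a given stage.

\begin{definition}
The polynomial $f_c$ has a \emph{small} third iterate if $\Gal(f_c^2)\cong\Aut(T_2)$ and $\Gal(f_c^3)\ncong\Aut(T_3)$. We write $S^{(3)}$ for the set of $c\in\Q$ with this property.
\end{definition}

The main theorem of \cite{Hindes} identifies $S^{(3)}$ with the first coordinates, other than $0$ and $-2$, of the rational points on two elliptic curves. Its proof determines the rational points on five curves of genus two and two curves of genus three. This involves a $2$-descent on a Jacobian and two applications of the elliptic Chabauty method of Flynn and Wetherell \cite{FW}, which needs Mordell--Weil groups over a cubic field and $p$-adic power series, computed by machine. The corollary $S^{(3)}\cap\Z=\{3\}$ is then obtained from bounds for elliptic logarithms and lattice reduction. Related methods are applied to the fourth iterate in \cite{Hindes2}. Bielliptic curves of rank two, which are the main obstacle in \cite{Hindes}, can now also be treated by quadratic Chabauty \cite{BP}, again by machine.

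We reprove the theorem and its corollary in Section 3. Apart from a classical $2$-descent on elliptic curves over $\Q$, the theorem comes down to one statement, proved in Section 2: at a rational point of $y^2=x^3-x+1$ with $x\neq0,\pm1$, the number $-x$ is not a square, and $x$ and $x-1$ are not both squares. The idea is the following. The rational points are the multiples of $P=(1,1)$. Given a counterexample that survives some simple congruences, quadratic reciprocity forces a certain multiple $R$ of $P$ to lie in a prescribed arc of the real locus. The same reasoning applies to $2R$ or to $-3R$, and the two requirements on the angle of $R$ are incompatible.

\begin{remark}
The device of testing a term of a recurrence modulo another term, chosen according to the exact power of a prime in a shifted index, is Cohn's, from his determination of the square Fibonacci numbers \cite{Cohn}; see \cite{Walsh} for a recent variant. We carry it over to an elliptic divisibility sequence. The periodicity we use is a form of Ward's symmetry \cite{Ward}, and the sign rule is a case of a theorem of Silverman and Stephens \cite{SS}; both are proved below. Ruling out perfect powers by following a prime along such a sequence, as in Lemma \ref{twelve}, is also a known technique \cite{Reynolds}. The reduction to square classes and the use of the rank zero curve $\cE_0$ are as in \cite{Hindes}.
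\end{remark}

For $a,b\in\Q^*$ we write $a\sim b$ if $a/b$ is a square in $\Q$, and $a\sim_p b$ if it is a square in $\Q_p$. We use quadratic reciprocity in the form $\prod_{p\le\infty}(a,b)_p=1$, where $(a,b)_p$ is the Hilbert symbol \cite[Ch.~III]{Serre}. The symbol depends only on local square classes, and is $1$ if either entry is a local square. We have $(a,b)_\infty=-1$ exactly when $a,b<0$. For $p$-adic units $a,b$,
\[
(a,p^jb)_p=\Big(\frac ap\Big)^{j}\quad(p\text{ odd}),\qquad
(a,2^jb)_2=(-1)^{\frac{(a-1)(b-1)}4+j\frac{a^2-1}8}.
\]

\section{Squares in an Elliptic Divisibility Sequence}

We work with the curves
\[
\cE_0: y^2=x^3+x^2+2x+1,\qquad \cE_1: y^2=x^3+x^2-1,\qquad \cE_2: y^2=x^3-x+1.
\]
On each of them, for every prime $p$ and $j\ge1$, the points with $v_p(x)\le-2j$ form a subgroup together with $O$. For $j=1$ this subgroup consists of $O$ and all points that are not $p$-integral. It is the kernel of reduction modulo $p$, which is a homomorphism on the points with nonsingular reduction \cite[VII.2]{Silv}.

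The point $P=(1,1)$ lies on $\cE_1$, where $2P=(13/4,-53/8)$. It also lies on $\cE_2$, where
\begin{equation}\label{mult}
2P=(-1,1),\qquad 3P=(0,-1),\qquad 6P=(1/4,\,7/8),\qquad x(12P)=-223/784.
\end{equation}
The three Mordell--Weil groups are well known \cite{Cremona}, but one short descent gives them all, so we include it. The curve $\cE_1$ is needed only for the corollary on integers.

\begin{proposition}\label{MW}
We have $\cE_0(\Q)=\{O,(0,\pm1)\}$. The groups $\cE_1(\Q)$ and $\cE_2(\Q)$ are infinite cyclic, generated by $P$.
\end{proposition}

\begin{proof}
Let $\rho$ be the real root of $X^3-X-1$ and let $K=\Q(\rho)$. The three cubics have discriminant $-23$, and have the roots $e=-\rho^{-2},\ \rho^{-1},\ -\rho$ respectively. Thus $\Z[e]=\Z[\rho]$ is the ring of integers of $K$. It has class number one, since the Minkowski bound is less than $2$. Its positive units form a cyclic group, in which $\rho$ is not a square, as one sees modulo $(5,\rho-2)$.

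The map $(x,y)\mapsto x-e$ embeds $\cE_i(\Q)/2\cE_i(\Q)$ in $K^*/(K^*)^2$ \cite[\S15]{Cassels}. Write $x=A/B^2$ in lowest terms, and put $\gamma=A-eB^2>0$. If a prime ideal above $p$ divides $\gamma$, then $p\nmid B$, so that ideal equals $(p,\gamma)$ and has norm $p$. As the norm of $\gamma$ is a square, $(\gamma)$ is the square of an ideal. Hence $\gamma$ or $\rho\gamma$ is a square, and each rank is at most one.

On $\cE_0$ we have $\rho\gamma=A\rho+B^2(\rho^2-1)$. If this equals $(u+v\rho+w\rho^2)^2$ with $u,v,w\in\Z$, then
\[
-B^2=u^2+2vw,\qquad A=w^2+2uv+2vw,\qquad B^2=v^2+w^2+2uw.
\]
If $B$ is odd, the first equation modulo $4$ makes $v,w$ odd, contradicting the third. If $B$ is even, the last two equations make $w,v$ odd, contradicting the first modulo $4$. So $\cE_0$ has rank zero.

Now write any of the curves as $y^2=F(x)$. Suppose that $Q=(x,y)$ is an integral point and that $2Q$ has coordinates in $\Z[1/2]$. Then the tangent slope $F'(x)/2y$ lies in $\Z[1/2]$. Since $F$ takes only odd values, $y\mid F'(x)$. Every term in the discriminant of the cubic $F(X+x)$ is divisible by $F(x)$ or $F'(x)^2$, so $y^2\mid23$ and $y=\pm1$. Thus $Q$ is $(0,\pm1)$ on $\cE_0$, is $\pm P$ on $\cE_1$, and is $\pm P$, $\pm2P$ or $\pm3P$ on $\cE_2$.

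This applies to all nonzero torsion points, since they are integral (Lutz--Nagell) and none has order two. That settles $\cE_0$. On $\cE_1$ and $\cE_2$ the point $P$ has a nonintegral multiple, hence infinite order, so these groups are torsion free and infinite cyclic. The previous paragraph also applies to a generator $Q$, because $P$ and $2P$ are multiples of $Q$ and $2Q$. Therefore $Q$ is a multiple of $P$.
\end{proof}

For the rest of this section we stay on $\cE_2$. Write $nP=(x_n,y_n)$, and let $W_n=\psi_n(P)\in\Z$ be the value of the $n$-th division polynomial. Then $W_{-n}=-W_n$, and $W_n\ne0$ for $n\neq0$. The standard identities for division polynomials (see \cite[Exercise 3.7]{Silv} and \cite{Ward}) give, for $m,n\ne0$,
\begin{gather}
W_{n+m}W_{n-m}=(x_m-x_n)W_m^2W_n^2,\label{add}\\
W_{2n}=2y_nW_n^4,\qquad W_{3n}=\psi_3(x_n)W_n^9,\label{dup}
\end{gather}
where $\psi_3(x)=3x^4-6x^2+12x-1$. Comparing the cases $m=1,2$ of \eqref{add} yields
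\begin{equation}\label{rec}
W_{n+2}W_{n-2}=4W_{n+1}W_{n-1}-8W_n^2,
\end{equation}
and the sequence begins as follows.
\[
\begin{array}{c|ccccccccccc}
n&1&2&3&4&5&6&7&8&9&10&11\\ \hline
\rule{0pt}{2.6ex}W_n&1&2&2^3&2^5&-2^8&-2^{13}&-3\cdot2^{16}&-5\cdot2^{21}&-2^{27}&11\cdot2^{33}&19\cdot2^{40}
\end{array}
\]
Since $(y_n/x_n)^2=x_n(1-x_n^{-2}+x_n^{-3})$, and a negative $v_p(x_n)$ is at most $-2$, we also have
\begin{equation}\label{pole}
v_p(x_n)<0\ \Longrightarrow\ x_n\sim_p1\qquad\text{for every prime }p.
\end{equation}
The next proposition collects the local behavior of the sequence.

\begin{proposition}\label{local}
Let $p$ be an odd prime and let $n\neq0$.
\begin{enumerate}
\item[(a)] $p\mid W_n$ if and only if $v_p(x_n)<0$, and in that case $v_p(W_{2n})=v_p(W_n)$. In particular, $\{m:p\mid W_m\}$ is a subgroup of $\Z$.
\item[(b)] $v_2(x_n)<0$ if and only if $6\mid n$. Moreover, $v_2(x_n)=-2$ if $n\equiv6\pmod{12}$, and $v_2(x_n)\ge3$ if $n\equiv3\pmod 6$.
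\item[(c)] If $p\mid W_m$ and $p\nmid W_n$, then $W_{n+2m}\sim_pW_n$. If $6\nmid n$, then $W_{n+24}\sim_2W_n$.
\item[(d)] There is a fixed $\theta\in(\pi/5,\pi/4)$ such that $W_n$ has the sign of $\sin n\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By \eqref{rec}, if $p$ divides $W_{n+2}$ and $W_{n+1}$, it divides $W_n$. Since $W_1=1$, it cannot divide two consecutive terms. The formula $x_n=1-W_{n+1}W_{n-1}/W_n^2$ now gives the equivalence, with $v_p(x_n)=-2v_p(W_n)$ when $p\mid W_n$. Then $v_p(y_n)=-3v_p(W_n)$, and \eqref{dup} gives $v_p(W_{2n})$.

(b) The first two claims follow from \eqref{mult} and the subgroup property. If $n\equiv3\pmod6$, then $nP$ and $3P$ reduce to the same nonsingular point $(0,1)$ modulo $2$. So $x_n$ is even and $x_n(x_n^2-1)=y_n^2-1\equiv0\pmod 8$.

(c) By (a), $v_p(x_m)<0\le v_p(x_{n+m})$. Hence \eqref{add} and \eqref{pole} give
\[
W_{n+2m}W_n\sim x_m-x_{n+m}\sim_p x_m\sim_p1 .
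\]
The same line works at the prime $2$ with $m=12$, because $v_2(x_{12})=-4$ and $v_2(x_{n+12})\geq0$.

(d) The group $\cE_2(\R)$ is a circle. Identify it with $\R/\pi\Z$ so that $P$ corresponds to some $\theta\in(0,\pi/2)$. The function $x$ is even, and is decreasing on $(0,\pi/2]$. So $W_{n+1}W_{n-1}=(x_1-x_n)W_n^2$ has the sign of
\[
\sin^2n\theta-\sin^2\theta=\sin(n+1)\theta\,\sin(n-1)\theta .
\]
As $W_1,W_2>0$, the sign rule follows by induction. The first negative term is $W_5$, so $4\theta<\pi<5\theta$.
\end{proof}

\begin{theorem}\label{key}
Let $(x,y)\in\cE_2(\Q)$ with $x\notin\{0,1,-1\}$. Then $-x$ is not a square, and $x$ and $x-1$ are not both squares.
\end{theorem}

\begin{proof}
Call a nonzero integer \emph{nearly square} if it is $\pm1$ or $\pm2$ times a square. Congruences will leave three families of indices, which we treat first.

\begin{lemma}\label{twelve}
If $N$ is a nonzero multiple of $12$, then $W_N$ is not nearly square.
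\end{lemma}

\begin{proof}
By Proposition \ref{local}(a), an odd prime dividing $W_N$ to an odd power does the same to $W_{2N}$. So we may assume that $N=2n$ with $n\equiv6\pmod{12}$. Then $W_N\sim2y_n$ and $v_2(2y_n)=-2$. If $W_N$ were nearly square, one of $\pm2y_n$ would therefore be a square. But the table shows that $P$ has order $8$ modulo $5$, and $n\equiv\pm2\pmod8$. Hence $2y_n\equiv\pm2y_2=\pm2\pmod5$, and neither $2$ nor $-2$ is a square modulo $5$.
\end{proof}

\begin{lemma}\label{six}
If $n$ is a nonzero multiple of $6$, then $x_n-1$ is not a square.
\end{lemma}

\begin{proof}
Suppose that it is. Let $3^k$ be the exact power of $3$ dividing $n$, and let $r$ be either $3^k$ or $2\cdot3^k$. In both cases $n\equiv\pm r\pmod{3r}$. Put
\[
u=x_r-1,\qquad z=2\psi_3(x_r).
\]

\textbf{(1.)} \emph{For odd $p$ we have $(u,z)_p=1$.} If $v_p(u)<0$, then $u\sim_p1$ by \eqref{pole}. If $v_p(u)>0$, then $z\equiv2\psi_3(1)=16\pmod p$, so $z\sim_p1$. If $u$ is a unit and $z$ is not, then $p\nmid W_r$, and $p\mid W_{3r}$ by \eqref{dup}. It follows that $p\nmid W_n$ and $p\mid W_{n+r}W_{n-r}$. By \eqref{add}, $u\equiv x_n-1\pmod p$, so $u\sim_p1$. In the remaining case $u$ and $z$ are both units.

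\textbf{(2.)} \emph{We have $(u,z)_2=-1$.} We use Proposition \ref{local}(b). If $r$ is odd, then $x_r\equiv0\pmod8$ and the symbol is $(-1,-2)_2=-1$. If $r$ is even, then $v_2(x_r)=-2$, so $u=x_r(1-x_r^{-1})\sim_25$, while $v_2(z)=-7$ is odd.

By reciprocity $z<0$, that is, $W_{3r}/W_r<0$. Thus $1+2\cos2r\theta=\sin3r\theta/\sin r\theta<0$ for both choices of $r$. This is impossible, since $\cos\phi<-1/2$ implies $\cos2\phi>-1/2$.
\end{proof}

\begin{lemma}\label{five}
If $N\equiv5\pmod{24}$ and $N\ne5$, then $W_N$ is not nearly square.
\end{lemma}

\begin{proof}
Suppose that it is. We have $W_N\sim_2W_5$, and $\pm1,\pm2$ lie in distinct $2$-adic square classes, so $W_N\sim W_5$. Write $N-5=sd$ with $s=\pm2^k$ and $d\equiv1\pmod4$, and let $r$ be either $s$ or $-3s$. Since $3\mid d$ and $-d/3\equiv1\pmod4$, in both cases
\[
8\mid r,\qquad5\nmid r,\qquad N\equiv r+5\pmod{4r}.
\]
We use Proposition \ref{local}(c) and the table to compute the Hilbert symbols of
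\[
u=W_5W_{r+5},\qquad z=W_{-10}W_{2r}.
\]

\textbf{(1.)} \emph{For odd $p\ne11$ we have $(u,z)_p=1$.} If $p\mid W_{r+5}$, then $W_{2r}\sim_pW_{-10}$, so $z\sim_p1$. If $p\nmid W_{r+5}$ and $p\mid W_{2r}$, then $W_{r+5}\sim_pW_N\sim W_5$, so $u\sim_p1$. Otherwise $u$ and $z$ are both units.

\textbf{(2.)} \emph{We have $(u,z)_{11}=-1$.} The prime $11$ divides $W_m$ exactly when $10\mid m$, so $u$ is a unit and $v_{11}(z)=1$. Modulo $20$ the index $r+5$ is one of $1,-3,-7,9$. Accordingly $W_{r+5}\sim_{11}1,-2,3,-2$, and all of these are squares modulo $11$. Hence $u\sim_{11}W_5\sim-1$, which is not.

\textbf{(3.)} \emph{We have $(u,z)_2=1$.} If $r\equiv0\pmod{24}$, then $u\sim_21$. If $r\equiv8$, then $z\sim_2W_{-10}W_{-8}\sim-55\sim_21$. If $r\equiv-8$, then $u\sim_2W_5W_{-3}\sim2$ and $z\sim_2W_{-10}W_8\sim55\sim_2-1$, and $(2,-1)_2=1$.

By reciprocity $u$ and $z$ are negative, so $W_{2r}$ and $W_{r+5}$ are positive. In other words,
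\[
\sin2r\theta>0\qquad\text{and}\qquad\sin(r\theta+5\theta)>0 .
\]
The first inequality puts $r\theta$ in the first or third quadrant. The second excludes the first quadrant, as $\pi<5\theta<5\pi/4$. Thus $s\theta$ and $-3s\theta$ both lie in $(\pi,3\pi/2)$ modulo $2\pi$. However, multiplication by $-3$ carries this arc onto $(-\pi/2,\pi)$, which is disjoint from it.
\end{proof}

We can now finish the proof of Theorem \ref{key}. By Proposition \ref{MW} and \eqref{mult}, $x=x_n$ with $|n|>3$. If $6\mid n$, then $-x\sim_2-1$ by \eqref{pole}, and $x-1$ is not a square by Lemma \ref{six}. So assume that $6\nmid n$. We may also assume that $x\sim\pm1$, since otherwise there is nothing to prove. By \eqref{add},
\begin{equation}\label{split}
-x\sim W_{n+3}W_{n-3},\qquad1-x\sim W_{n+1}W_{n-1}.
\end{equation}
In each product the two factors share no odd prime, because such a prime would divide $W_6$ or $W_2$. In particular, $W_{n+3}$ and $W_{n-3}$ are both nearly square.

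The odd part of a nearly square integer is $\pm1$ modulo $8$. By the table and Proposition \ref{local}(c), neither of $n\pm3$ is then congruent to $\pm7,\pm8,\pm10$ or $\pm11$ modulo $24$. After replacing $n$ by $-n$ if necessary, this leaves
\[
n\equiv1,\ 2,\ 3\ \text{or}\ 9\pmod{24}.
\]
Lemma \ref{twelve} excludes the classes $3$ and $9$, and Lemma \ref{five} excludes the class $2$. Finally, let $n\equiv1$. Then $-x\sim_2W_4W_{-2}\sim-1$, so $-x$ is not a square. Also $W_{n-1}$ is not nearly square, by Lemma \ref{twelve}, so \eqref{split} shows that $x-1$ is not a square.
\end{proof}

\begin{remark}
Taking $x=-1/X^2$, we see that the affine rational points of $Y^2=X^6+X^4-1$ are $(\pm1,\pm1)$. This is the first of the two curves for which \cite{Hindes} uses elliptic Chabauty.
\end{remark}

\section{The Parameters with Small Third Iterate}

The first three terms in the criterion \eqref{crit} are
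\[
-c,\qquad c(c+1),\qquad c\,g(c),\qquad\text{where}\quad g(t)=t^3+2t^2+t+1=t(t+1)^2+1.
\]
For example, $c=3$ gives $-3,\ 3\cdot2^2,\ 3\cdot7^2$, so that $3\in S^{(3)}$. As in \cite{Hindes}, consider the affine curves
\[
E_1:-y^2=g(t),\qquad E_2:(t+1)y^2=g(t),\qquad V_3=E_1\cup E_2,
\]
and let $\pr(t,y)=t$.

\begin{theorem}[{Hindes \cite[Theorem 3]{Hindes}}]\label{main}
The set $S^{(3)}$ is contained in $\pr(V_3(\Q))$, and
\[
\pr(V_3(\Q))\setminus S^{(3)}=\{0,-2\}.
\]
\end{theorem}

\begin{proof}
By \eqref{crit}, none of $0,-1,-2$ lies in $S^{(3)}$. On the other hand $(0,1)\in E_2$ and $(-2,1)\in E_1$, while $V_3$ has no rational point with $t=-1$.

Now fix $c\notin\{0,-1,-2\}$ and write $g=g(c)$, which is nonzero because the cubic has no rational root. Let $H$ be the subgroup of $\Q^*/(\Q^*)^2$ generated by $-(c+1)$. Then
\[
c\in\pr(V_3(\Q))\iff-g\in H,
\]
while \eqref{crit} says that
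\begin{equation}\label{S}
c\in S^{(3)}\iff H\neq1,\quad-c\notin H,\quad\text{and}\quad(-g\in H\ \text{ or }\ cg\in H).
\end{equation}
The link with Section 2 is the number $x=1/(c+1)\notin\{0,\pm1\}$, which satisfies
\[
x^3-x+1=g/(c+1)^3 .
\]
Thus $x$ is the first coordinate of a rational point of $\cE_2$ whenever $g\sim c+1$. We prove two claims.

\textbf{(1.)} \emph{If $-g\in H$, then $H\ne1$.} Otherwise $g\sim c+1\sim-1$. Then $x$ gives a point of $\cE_2(\Q)$ with $-x$ a square, contrary to Theorem \ref{key}.

\textbf{(2.)} \emph{We have $cg\notin H$.} If $cg\sim1$, then $c^{-3}+c^{-2}+2c^{-1}+1=g/c^3$ is a square. So $\cE_0$ has a rational point with first coordinate $1/c\neq0$, contrary to Proposition \ref{MW}.

Suppose instead that $cg\sim-(c+1)$, which forces $c<0$. Write $c=a/b$ in lowest terms with $b>0$. The four integers
\[
-a,\qquad b,\qquad a+b,\qquad a(a+b)^2+b^3
\]
are pairwise coprime, and their product $-b^6c(c+1)g$ is a square. So each is a square up to sign. It follows that $-c\sim1$ and $g\sim c+1\sim\pm1$. Then $x$ gives a point of $\cE_2(\Q)$ with $x\sim\pm1$ and $x-1=-cx\sim x$. Either sign contradicts Theorem \ref{key}.

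If $c\in S^{(3)}$, then \eqref{S} and the second claim give $-g\in H$. Conversely, let $-g\in H$. Then $H\ne1$ by the first claim, and $-c\notin H$ by the second, so $c\in S^{(3)}$ by \eqref{S}.
\end{proof}

The integer parameters can be found just as directly.

\begin{corollary}[Hindes \cite{Hindes}]
The only integer in $S^{(3)}$ is $3$.
\end{corollary}

\begin{proof}
Let $c\in S^{(3)}\cap\Z$, and suppose first that $c\in\pr(E_2(\Q))$. The integers $c+1$ and $g(c)$ are coprime, their product is a square, and $-(c+1)$ is not a square. Hence $c+1=s^2$ with $s\ge2$, and
\[
4g(c)=4(s^6-s^4+1)=(2s^3-s)^2-(s^2-4)
\]
is a square. For $s>2$ this lies strictly between $(2s^3-s-1)^2$ and $(2s^3-s)^2$. So $s=2$ and $c=3$.

Suppose next that $c\in\pr(E_1(\Q))$. Then $-(c+1)$ is the first coordinate of an integral point on $\cE_1$, which is $NP$ for some $N$ by Proposition \ref{MW}. It suffices to show that $N=\pm1$, for this gives $c=-2\notin S^{(3)}$.

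Let $U_n=\psi_n(P)$, now computed on $\cE_1$. This sequence begins $1,2,-9,-212$, and it satisfies \eqref{add} and \eqref{dup} with $\psi_3(x)=3x^4+4x^3-12x-4$. In place of \eqref{rec} we have $U_{n+2}U_{n-2}=4U_{n+1}U_{n-1}+9U_n^2$. Since $NP$ is integral, the proof of Proposition \ref{local}(a) shows that no prime other than $3$ divides $U_N$. Since $x(3P)=505/81$, we have $3\nmid N$, and we may take $N\equiv1\pmod3$.

We claim that for $m=3,9,27,\dots$,
\begin{equation}\label{three}
3m\mid U_m\qquad\text{and}\qquad U_{1\pm m}\equiv1\pm m\pmod{3m}.
\end{equation}
This holds for $m=3$. Assume it for $m$, and put $\alpha=U_{1+m}$ and $\beta=U_{1-m}$. By \eqref{add},
\[
U_{n+m}U_{n-m}=U_{n+1}U_{n-1}U_m^2+\alpha\beta U_n^2\equiv\alpha\beta U_n^2\pmod{9m},
\]
so induction on $|j|$ gives
\begin{equation}\label{power}
U_{1+jm}\equiv\alpha^{j(j+1)/2}\beta^{j(j-1)/2}\pmod{9m}\qquad(j\in\Z).
\end{equation}
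For $j=3$ and $j=-3$ the right side is $(\alpha^2\beta)^3\equiv1+3m$ and $(\alpha\beta^2)^3\equiv1-3m$ modulo $9m$. Furthermore $x(mP)U_m^2\in\Z$ and $3\mid U_m$, so \eqref{dup} gives $3U_m\mid U_{3m}$. This proves \eqref{three} for $3m$, and hence for all $m$.

Reducing \eqref{power} modulo $3m$, we find that $U_N\equiv N\pmod{3m}$ whenever $N\equiv1\pmod m$. The case $m=3$ gives $U_N\equiv1\pmod3$, so $U_N=1$. Then $N\equiv1\pmod m$ implies $N\equiv1\pmod{3m}$ for each of these $m$, and therefore $N=1$.
\end{proof}

\end{document}
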